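\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Npos}{{\mathbb{N}_+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\digs}{\Sigma}
\newcommand{\Mul}{\Pi}
\newcommand{\trsh}{\Xi}
\newcommand{\glue}{\otimes}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\Bd}{\mathcal{B}}

\DeclareMathOperator{\fractional}{frac}
\DeclareMathOperator{\tr}{Tr}

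\begin{document}

\title{The Trace Subshifts of Fractional Multiplication Automata Are Coded but Not Indexed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For coprime $p>q>1$, Kopra proved that the trace subshift of the cellular automaton multiplying by $p/q$ in base $pq$ is not synchronizing, so that its language is not regular. We prove that this language is not context-free, and in fact that it is neither indexed nor multiple context-free. We also prove that the subshift is half-synchronizing and that all subshift factors of the automaton are coded, which answers a question of Kopra. The results extend to sufficiently wide traces in every base in which the automaton exists. Finally, for every $p/q$ we construct a transitive sofic shift with the complexity function of the trace.
\end{abstract}

\providecommand{\keywords}[1]{\textbf{Keywords:} #1}
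\noindent\keywords{cellular automata, trace subshifts, indexed languages, coded subshifts}

\section*{Introduction}

A cellular automaton (CA) transforms a bi-infinite sequence of symbols by applying one local rule at every position. Some arithmetic operations are of this kind. If all prime factors of $pq$ divide $N$, then carries travel only a bounded distance when a base-$N$ expansion is multiplied by $p/q$, and the multiplication is carried out by a reversible CA $\Mul_{p/q,N}$. Watching a fixed finite window while a CA is iterated produces a sequence called a \emph{trace}, and these sequences form the \emph{trace subshift} of the window. We write $\trsh_{p/q}$ for the trace subshift of a single cell under $\Mul_{p/q,pq}$, where $p>q>1$ are coprime.

Interest in $\trsh_{p/q}$ comes from Mahler's question~\cite{Mah68} of whether some $\xi>0$ keeps all the fractional parts of $(3/2)^n\xi$, $n\in\N$, below $1/2$. Kari~\cite{Kari12} translated this into a question about the traces of $\Mul_{3/2,6}$ that use only the digits $0,1,2$, and so one would like to have a simple description of the traces. Kopra~\cite{Kop21} ruled out finite automata: he showed that $\trsh_{p/q}$ is not synchronizing, and that its restriction to the digits $\digs_p=\{0,\dots,p-1\}$ is not sofic. He later determined, in all bases, which multiplication automata have only sofic trace subshifts~\cite{Kop22}. To our knowledge no larger class of languages has been excluded for $\trsh_{p/q}$.

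Our main result, Theorem~\ref{main}, is that the language of $\trsh_{p/q}$ is neither indexed nor multiple context-free. Both of these classes lie strictly between the context-free and the context-sensitive languages, and trace languages are always context-sensitive. The theorem is quantitative: a grammar of either kind that generates only words of $\trsh_{p/q}$ misses the traces of almost all integers. It holds for the trace of width $k$ in base $N$ whenever $N^k\geq p+q-1$. In Theorem~\ref{notCF} we show that the restriction of $\trsh_{p/q}$ to $\digs_p$ is not context-free.

We also answer the problems posed in~\cite{Kop21}. It was asked there whether all subshift factors of $\Mul_{p/q,pq}$ are coded, and a negative answer was expected. The answer is positive (Corollary~\ref{allcoded}). Moreover $\trsh_{p/q}$ is half-synchronizing (Theorem~\ref{halfsynch}), so the theorem on non-synchronization cannot be extended to either of these classes. Lemma~\ref{ineq} and Proposition~\ref{lift} describe the language by explicit inequalities, and Theorem~\ref{realize} realizes its complexity function by a transitive sofic shift for every $p/q$.

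Several ideas are borrowed. We work with the companion representation of~\cite{AFS08}, which was linked to traces in~\cite{Kop21}, and as in~\cite{Kop21} the obstructions come from numbers with terminating expansions. Full words are a standard tool for $\beta$-shifts (see the survey~\cite{Bla89}). Counting words whose derivations have exchangeable parts is the method of the interchange lemma~\cite{ORW85}, and a related substitution lemma for multiple context-free languages appears in~\cite{DEFL25}. Our way of cutting the derivation trees of an indexed grammar comes from Hayashi~\cite{Hay73} and Gilman~\cite{Gil96}. The main new step is to make the counting work for indexed grammars, which can copy an unbounded stack to many places. Lemma~\ref{samelabel} shows that little of the stack matters when the trace of a typical integer is derived.

\section{Preliminaries}

We refer to~\cite{LM95} for symbolic dynamics and to~\cite{HU79} for formal languages. Let $\digs_n=\{0,\dots,n-1\}$ and $\fractional(\xi)=\xi-\lfloor\xi\rfloor$. The letters of a word $w$ are $w[1],\dots,w[\abs{w}]$, and the words $w[i,j]=w[i]\cdots w[j]$ are its \emph{subwords}. The same notation is used for infinite sequences, and $[i,j]$ alone is an interval of integers. The empty word is $\epsilon$.

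A \emph{subshift} is a nonempty closed shift-invariant set $X$ of bi-infinite sequences over a finite alphabet. Its language $L(X)$ consists of the finite subwords of its elements, and its \emph{complexity function} $P_X(n)$ counts those of length $n$. It is \emph{sofic} if $L(X)$ is regular, and \emph{transitive} if any $u,v\in L(X)$ can be joined into a word $uwv\in L(X)$.

\begin{definition}
A transitive subshift $X$ is
\begin{itemize}
\item \emph{synchronizing} if there is a word $u\in L(X)$ such that $u'u,uu''\in L(X)$ always implies $u'uu''\in L(X)$;
\item \emph{half-synchronizing}~\cite{FF92} if there are a word $u$ and a left-infinite sequence $x$ ending in $u$, with set of subwords $L(X)$, such that all subwords of $xv$ are in $L(X)$ whenever $uv\in L(X)$;
\item \emph{coded}~\cite{BH86} if, for some set of words $G$, the language $L(X)$ is the set of subwords of elements of $G^*$.
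\end{itemize}
\end{definition}

Transitive sofic shifts are synchronizing, and each of the three properties implies the next. Subshift factors of sofic shifts are sofic, and subshift factors of coded shifts are coded~\cite{BH86}.

For a reversible CA $F$ on $\digs_N^\Z$ and $I=[i,j]$, the trace subshift $\trsh_I(F)$ is the set of sequences $(F^t(x)[i,j])_{t\in\Z}$ with $x\in\digs_N^\Z$. It depends only on the \emph{width} $\abs{I}$. It is a factor of $F$, and every subshift factor of $F$ is a factor of some $\trsh_I(F)$. Following K\r{u}rka~\cite{Kur97}, $F$ is called \emph{regular} when it has only sofic subshift factors. Membership in $L(\trsh_I(F))$ can be tested in linear space by running $F$ on all words of a suitable length, so this language is context-sensitive.

We define indexed grammars directly in the normal form of~\cite[Theorem~4.5]{Aho68}. Whether a language contains $\epsilon$ plays no role below.

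\begin{definition}
An \emph{indexed grammar} has a finite set $V$ of nonterminals, one of which is the start symbol, a finite set $\Gamma$ of indices, and rules of the forms
\[A\to BC,\qquad A\to Bf,\qquad Af\to B,\qquad A\to s,\]
where $A,B,C\in V$, $f\in\Gamma$ and $s$ is a letter. A \emph{derivation tree} is a finite ordered tree whose nodes have \emph{labels} $A\omega\in V\Gamma^*$. We call $\omega$ the \emph{stack}. The root has the start symbol and the empty stack. At a node labeled $A\omega$ one rule is applied, and according to its form the node
\begin{itemize}
\item has two children, labeled $B\omega$ and $C\omega$, or
\item has one child, labeled $Bf\omega$, or
\item has one child, labeled $B\omega_0$, provided that $\omega=f\omega_0$, or
\item is a leaf and carries the letter $s$.
\end{itemize}
The \emph{yield} of a node is the word carried by the leaves of its subtree. The yields of the roots of all derivation trees form an \emph{indexed language}.
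\end{definition}

If two nodes have the same label, then replacing the subtree of one by a copy of the subtree of the other gives a derivation tree. The next definition is the non-erasing form of the one in~\cite{SMFK91}, where it is shown to generate the same languages.

\begin{definition}
In a \emph{multiple context-free grammar} each nonterminal derives tuples of words of a fixed dimension, which is $1$ for the start symbol. There are finitely many rules
\[A(t_1,\dots,t_d)\leftarrow B_1(\mathbf{x}_1),\dots,B_m(\mathbf{x}_m)\qquad(m\geq0).\]
Here the $\mathbf{x}_j$ are tuples of variables, all distinct, and the $t_i$ are words of letters and these variables such that each variable occurs exactly once in $t_1\cdots t_d$. Substituting for each $\mathbf{x}_j$ a tuple derived by $B_j$ turns $(t_1,\dots,t_d)$ into a tuple derived by $A$. The words derived by the start symbol form a \emph{multiple context-free language}.
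\end{definition}

The context-free, indexed and multiple context-free languages are each closed under homomorphisms, inverse homomorphisms and intersection with regular languages~\cite{HU79,Aho68,SMFK91}. Hence they are closed under finite transducers, and in particular under passing to the set of prefixes. Mirroring the rules shows that they are closed under reversal.

\section{Multiplication Automata and Companion Words}

Let $p>q\geq1$ be coprime, and put $\beta=p/q$ and $\lambda=q/p$. Let $N$ be divisible by all prime factors of $pq$. A configuration $x\in\digs_N^\Z$ with finitely many nonzero digits represents the number $\sum_i x[i]N^{-i}$. There is a reversible CA $\Mul_{\beta,N}$ that acts on such configurations as multiplication by $\beta$, and its inverse is $\Mul_{\lambda,N}$ (see~\cite{BHM96,Kop22}). These and the identity $\Mul_{1,N}$ are the \emph{multiplication automata}.

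Throughout the paper we fix a width $k\in\Npos$ and write
\[M=N^k,\qquad X=\trsh_{[-k+1,0]}(\Mul_{\beta,N}).\]
We read a block of $k$ digits as an element of $\digs_M$. Thus $X=\trsh_{p/q}$ when $N=pq$ and $k=1$. For real $\xi\geq0$ define $\tr(\xi)\in\digs_M^\Z$ by
\[\tr(\xi)[i]\equiv\lfloor\beta^i\xi\rfloor\pmod M.\]
If $\xi$ has a terminating base-$N$ expansion, this is the trace of that expansion. Terminating expansions are dense in $\digs_N^\Z$, and any finite part of $\tr(\xi)$ is unchanged when $\xi$ is increased by a sufficiently small amount. Therefore $X$ is the closure of $\{\tr(\xi)\mid\xi\geq0\}$, and the nonempty words of $L(X)$ are exactly the words $\tr(\xi)[0,n]$.

We will describe these words by means of the fractional parts of $\beta^i\xi$.

\begin{definition}
A \emph{chain} of length $n$ is a sequence $z_0,\dots,z_n\in[0,1)$ such that the numbers
\[w[i]=pz_{i-1}-qz_i\qquad(1\leq i\leq n)\]
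are integers. The word $w$, whose letters lie in $D=\{-q+1,\dots,p-1\}$, is the \emph{companion word} of the chain. The set of all companion words is $\Comp$, and the set of companion words of chains of length $n$ with $z_0=0$ is $\Bd_n$.
\end{definition}

Subwords of elements of $\Comp$ are in $\Comp$. For any word $w$ of $n$ integers let
\[\tau(w)=-\frac1q\sum_{i=1}^n\beta^{n-i}w[i]\in q^{-n}\Z,\qquad \tau_i(w)=\tau(w[1,i])\quad(0\leq i\leq n).\]
Then
\[\tau(uv)=\beta^{\abs{v}}\tau(u)+\tau(v)\quad\text{and}\quad p\tau_{i-1}(w)-q\tau_i(w)=w[i].\]
A chain with companion word $w$ satisfies $z_i=\beta^iz_0+\tau_i(w)$. In particular, the chain from $0$ belonging to $w\in\Bd_n$ is $(\tau_i(w))_{i=0}^n$.

\begin{lemma}\label{chains}
Let $z\in[0,1)$. Exactly $q^n$ chains of length $n$ start from $z$, namely
\[(\fractional(\beta^i(m+z)))_{i=0}^n,\qquad m\in\digs_{q^n}.\]
Their last terms are the $q^n$ points of $[0,1)\cap(\beta^nz+q^{-n}\Z)$.
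\end{lemma}
\begin{proof}
Given $z_{i-1}$, the possible letters $w[i]$ are the $q$ integers in the real interval $(pz_{i-1}-q,pz_{i-1}]$. Hence there are $q^n$ chains. The listed sequences are chains, and their last terms are as claimed because $p^nm$ runs through all residues modulo $q^n$. In particular they are distinct.
\end{proof}

\begin{lemma}\label{ineq}
A word $w\in D^*$ is in $\Comp$ if and only if $-\beta^{\abs{v}}<\tau(v)<1$ for every subword $v$ of $w$.
\end{lemma}
\begin{proof}
We have $w\in\Comp$ if and only if the intervals
\[J_i=\{z\in\R\mid 0\leq\beta^iz+\tau_i(w)<1\}\qquad(0\leq i\leq\abs{w})\]
have a common point. Finitely many intervals have a common point precisely when they meet pairwise. For $i<j$ and $v=w[i+1,j]$, the map $z\mapsto\beta^jz+\tau_j(w)$ sends $J_i$ onto $[\tau(v),\tau(v)+\beta^{\abs{v}})$ and $J_j$ onto $[0,1)$. These meet exactly when the stated inequalities hold.
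\end{proof}

The following consequence will be used repeatedly:
\begin{equation}\label{key}
\tau_i(x)-\tau_j(w)<1\quad\text{for all }x\in\Comp,\ w\in\Bd_n,\ 0\leq i\leq\abs{x},\ 0\leq j\leq n.
\end{equation}
Indeed, $\tau_i(x)<1$ by the lemma, and $\tau_j(w)\geq0$ because it is a term of a chain.

\begin{definition}
A \emph{lift} of $c_0\cdots c_n\in\digs_M^{n+1}$ is a word $w\in D^n$ such that $w[i]\equiv qc_i-pc_{i-1}\pmod M$ for $1\leq i\leq n$.
\end{definition}

\begin{proposition}\label{lift}
For $\xi\geq0$, the companion word of $(\fractional(\beta^i\xi))_{i=0}^n$ is a lift of $\tr(\xi)[0,n]$. A nonempty word over $\digs_M$ belongs to $L(X)$ if and only if it has a lift in $\Comp$.
\end{proposition}
\begin{proof}
The first claim, and with it one direction of the second, follows from
\[p\fractional(\beta^{i-1}\xi)-q\fractional(\beta^i\xi)=q\lfloor\beta^i\xi\rfloor-p\lfloor\beta^{i-1}\xi\rfloor.\]
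Conversely, suppose that the companion word of a chain $(z_i)$ is a lift of $c_0\cdots c_n$. Then the numbers $(c_i+z_i)/M$ also form a chain. By Lemma~\ref{chains} they equal $\fractional(\beta^i\eta)$ for some $\eta\geq0$, and so $\tr(M\eta)[0,n]=c_0\cdots c_n$.
\end{proof}

If $M\geq p+q-1$, the elements of $D$ are pairwise incongruent modulo $M$. Then every nonempty $c\in L(X)$ has a unique lift $\Phi(c)\in\Comp$, and $\Phi$ is computed by a finite transducer. This covers the case $M=pq$, in which $\Phi$ is the conjugacy of~\cite[Theorem~3.7]{Kop21} applied to words.

\begin{example}
For $p/q=3/2$ we have $D=\{-1,0,1,2\}$. The only words of length $2$ outside $\Comp$ are $(-1,-1)$ and $(2,2)$, for which $\tau$ equals $5/4$ and $-5/2$.
\end{example}

\section{Synchronization of Traces}

In this section we locate $X$ among the classes of transitive subshifts. The case $q=1$ is still allowed.

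\begin{definition}
A word $w\in D^*$ is \emph{full} if every $z\in[0,1)$ is the last term of a chain with companion word $w$. Let $G$ be the set of words $g$ over $\digs_M$ such that $g$ begins with $0$ and $g0$ has a full lift.
\end{definition}

If $w$ is full and $w'\in\Comp$, then $ww'\in\Comp$, because the two chains can be chosen so that they fit together. By Proposition~\ref{lift},
\begin{equation}\label{concat}
g\in G\text{ and }0v\in L(X)\implies g0v\in L(X).
\end{equation}

\begin{lemma}\label{fullext}
Every $u\in L(X)$ is a subword of an element of $G$.
\end{lemma}
\begin{proof}
Multiplying $\xi$ by $\lambda$ shifts $\tr(\xi)$ to the right. Hence there are $n\in\N$ and an interval $J\subseteq[0,1)$ of positive length such that $u$ occurs in $\tr(\xi)[0,n]$ for all $\xi\in J$. For a large enough $m>n$ we can choose $\xi\in J\cap M\lambda^m\N$. Then $c=\tr(\xi)[0,m]$ begins and ends with $0$, and the chain $z_i=\fractional(\beta^i\xi)$, $0\leq i\leq m$, ends with $z_m=0$. Its companion word $w$ is a lift of $c$.

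Choose $h$ with $\lambda^h\leq1-\max_i z_i$, and put $z_i=0$ for $m<i\leq m+h$. For any $z\in[0,1)$ the numbers
\[z_i+\lambda^{m+h-i}z\qquad(0\leq i\leq m+h)\]
lie in $[0,1)$ and form a chain with companion word $w0^h$ and last term $z$. Thus $w0^h$ is a full lift of $c0^h$. Deleting the last letter of $c0^h$ gives an element of $G$ that contains $u$.
\end{proof}

\begin{theorem}\label{halfsynch}
The subshift $X$ is coded and half-synchronizing. In particular this holds for $\trsh_{p/q}$.
\end{theorem}
\begin{proof}
Repeated use of~\eqref{concat} gives $G^*0\subseteq L(X)$. Together with Lemma~\ref{fullext}, this shows that $L(X)$ is the set of subwords of elements of $G^*$. So $X$ is transitive and coded.

Enumerate $G=\{g_1,g_2,\dots\}$ and let $x=\cdots g_3g_2g_10$. The set of subwords of $x$ is $L(X)$. If $0v\in L(X)$, then $g_j\cdots g_10v\in L(X)$ for every $j$ by~\eqref{concat}. Hence $x$ and the word $0$ show that $X$ is half-synchronizing.
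\end{proof}

The next corollary answers Problem~3.20 of~\cite{Kop21}, in every base.

\begin{corollary}\label{allcoded}
If $\Mul_{\alpha,N}$ is a multiplication automaton with $\alpha\neq1$, then all of its subshift factors are coded.
\end{corollary}
\begin{proof}
It is enough to consider trace subshifts. For $\alpha>1$ they are coded by the theorem. For $\alpha<1$ they are the mirror images of those of $\Mul_{1/\alpha,N}$.
\end{proof}

For completeness we extend~\cite[Theorem~3.21]{Kop21} to other bases. Chains give a short proof.

\begin{proposition}\label{notsynch}
If $q>1$ and $M\geq p+q-1$, then $X$ is not synchronizing.
\end{proposition}
\begin{proof}
It suffices to show that no nonempty $u\in L(X)$ has the synchronizing property. Let $\abs{u}=n+1$. The word $\tr(\xi)[0,n]$ depends only on $\xi$ modulo $Mq^n$. So there is a nonempty open interval $J\subseteq(0,Mq^n)$, containing no integer, such that $\tr(\xi)[0,n]=u$ for all $\xi\in J+Mq^n\N$. As $a$ runs through $Mq^n\N$, the number $\beta^ma$ takes every value of $Mq^{n-m}\Z$ modulo $Mq^n$. Hence for some $m,a\in\N$ the number $\xi=\beta^ma$ lies in one of these translates of $J$. Choose $\xi'<\xi$ in the same translate, and $h\geq n$ with $\beta^h(\xi-\xi')\geq1$.

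Write $\tr(a)[0,m+n]=u'u$ and $\tr(\xi')[0,h]=uu''$. The only lift of $u'uu''$ is $ww'$, where $w=\Phi(\tr(a)[0,m])$ and $w'=\Phi(uu'')$. Since $\tau(w)=\fractional(\xi)$ and $\beta^h\fractional(\xi')+\tau(w')\geq0$, we get $\tau(ww')\geq\beta^h(\xi-\xi')\geq1$. Therefore $ww'\notin\Comp$ and $u'uu''\notin L(X)$.
\end{proof}

\section{Languages of Traces}

In this section $p>q>1$. We will show that an indexed or multiple context-free subset of $\Comp$ contains only a small part of $\Bd_n$. A grammar divides the words it generates into few classes, within each of which the letters on a certain set of positions can be exchanged. We begin by showing that such a class is small.

\begin{definition}
For $S\subseteq[1,n]$ and $u,v\in D^n$, let $u\glue_Sv$ be the word that agrees with $u$ on $S$ and with $v$ elsewhere. A set $R\subseteq\Bd_n$ is \emph{$S$-mixable} if $u\glue_Sv\in\Comp$ for all $u,v\in R$. The set $S$ is \emph{$(r,\delta)$-balanced} if $\delta n\leq\abs{S}\leq(1-\delta)n$ and $[1,n]$ can be partitioned into at most $r$ intervals, each contained in $S$ or disjoint from $S$.
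\end{definition}

Neither notion changes when $S$ is replaced by its complement in $[1,n]$.

\begin{lemma}\label{rigid}
Let $u,v$ be words of $m$ integers. If $\tau(u)=\tau(v)$ and $\abs{\tau_i(u)-\tau_i(v)}<1$ for $0\leq i\leq m$, then $u=v$.
\end{lemma}
\begin{proof}
The numbers $e_i=\tau_i(u)-\tau_i(v)\in q^{-i}\Z$ satisfy $pe_{i-1}-qe_i=u[i]-v[i]\in\Z$. From $e_m=0$ we get $e_i\in p^{-(m-i)}\Z$ by downward induction. Since $p$ and $q$ are coprime, each $e_i$ is an integer, and hence $0$. Thus $u[i]=v[i]$ for all $i$.
\end{proof}

\begin{lemma}\label{mixable}
For all $r\in\Npos$ and $\delta>0$ there is $\gamma>0$ such that the following holds for all large $n$. If $S\subseteq[1,n]$ is $(r,\delta)$-balanced and $R\subseteq\Bd_n$ is $S$-mixable, then $\abs{R}\leq q^ne^{-\gamma n}$.
\end{lemma}
\begin{proof}
We first find two big intervals, on different sides of the partition, that are close together. Fix $\eta\in(0,1)$ with $q^{r\eta}\lambda<1$. The ranges $[\eta\theta,\theta)$ with $\theta=\eta^j\delta n/r$, $0\leq j\leq r$, are disjoint, so one of them contains the length of no interval of the partition. Fix this $\theta$, and call an interval big if its length is at least $\theta$. All the others are shorter than $\eta\theta$. Both $S$ and its complement contain a big interval, so some two consecutive big intervals lie on different sides. After complementing $S$ if necessary, we have
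\[[a+1,a+h]\subseteq S,\qquad [b+1,b+h']\subseteq[1,n]\setminus S,\]
where $h,h'\geq\theta$ and $0\leq b-a-h\leq r\eta\theta$.

Let $u_S$ be the word obtained from $u$ by writing $0$ at all positions outside $S$, and let $U=\{u_S\mid u\in R\}$. By linearity,
\[\tau_i(u_S)-\tau_i(v_S)=\tau_i(u\glue_Sv)-\tau_i(v).\]
For $u,v\in R$ this is less than $1$ by~\eqref{key}. Exchanging $u$ and $v$ gives
\begin{equation}\label{close}
\abs{\tau_i(x)-\tau_i(x')}<1\qquad(x,x'\in U,\ 0\leq i\leq n).
\end{equation}
If $x$ and $x'$ agree before position $i$, then~\eqref{close} says that $\abs{x[i]-x'[i]}<q$. So when an element of $U$ is chosen letter by letter, there are at most $q$ choices at a position of $S$ and one choice elsewhere. Hence $\abs{U}\leq q^{\abs{S}}$. In the same way, the elements of $R$ have at most $q^{n-\abs{S}}$ restrictions to the complement of $S$.

We improve the first bound by choosing the letters on $[a+1,b]$ in one step. Let $x,x'\in U$ agree on $[1,a]$. Then $\tau_b(x)-\tau_b(x')\in q^{-(b-a)}\Z$. This difference has absolute value less than $\lambda^{h'}$, by~\eqref{close} for $i=b+h'$, because both words vanish on $[b+1,b+h']$. By Lemma~\ref{rigid} it is zero only if $x$ and $x'$ agree on $[1,b]$. So this step has at most $1+q^{b-a}\lambda^{h'}$ choices, and it covers at least $h$ positions of $S$. It follows that
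\[\abs{R}\leq q^{n-\abs{S}}\,q^{\abs{S}-h}\left(1+q^{b-a}\lambda^{h'}\right)\leq q^n\left(q^{-\theta}+(q^{r\eta}\lambda)^\theta\right).\]
Since $\theta\geq\eta^r\delta n/r$, the lemma follows.
\end{proof}

For multiple context-free grammars the lemma applies directly.

\begin{proposition}\label{mcf}
If $K\subseteq\Comp$ is multiple context-free, then there is $\gamma>0$ such that $\abs{K\cap\Bd_n}\leq q^ne^{-\gamma n}$ for all large $n$.
\end{proposition}
\begin{proof}
Fix a grammar for $K$. Let $d\geq1$ bound the dimensions, and also the numbers of letters and of nonterminals in each rule. Let $n\geq4d$ and choose a derivation tree for each $u\in K\cap\Bd_n$. The components of the tuple derived at a node $\nu$ occupy at most $d$ disjoint, possibly empty, intervals of positions of $u$. Denote their union by $S(\nu)$. Take a lowest node for which this set has more than $n/2$ elements. Its rule contributes at most $d$ letters, so one of its children $\nu$ satisfies $n/(4d)\leq\abs{S(\nu)}\leq n/2$. Then $S(\nu)$ is $(2d+1,1/(4d))$-balanced.

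Classify the words $u$ by the nonterminal of the chosen node $\nu$ and the list of intervals occupied by its components. There are $O(n^{2d})$ classes, and $S=S(\nu)$ is constant on each. If $u$ and $v$ are in the same class, then putting the chosen subtree of $u$ in place of that of $v$ derives $u\glue_Sv$. So each class is $S$-mixable, and Lemma~\ref{mixable} gives the claim.
\end{proof}

For indexed grammars we cannot classify words by the label of a node, because there are too many stacks. The next three lemmas prepare a coarser classification. Fix an indexed grammar for a language $K\subseteq\Comp$, with set of nonterminals $V$. Let $n$ and $\ell$ be positive integers such that
\begin{equation}\label{params}
\ell\leq n/2\quad\text{and}\quad\lambda^{n-\ell}\leq q^{-\ell}.
\end{equation}

\begin{definition}
A word $u\in\Bd_n$ is \emph{separated} if $\abs{\tau_a(u)-\tau_{a'}(u)}\geq\lambda^\ell$ whenever $0\leq a$ and $a+\ell\leq a'<n$.
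\end{definition}

\begin{lemma}\label{separated}
At most $q^nn^2(2\lambda^\ell+q^{-\ell})$ words of $\Bd_n$ are not separated.
\end{lemma}
\begin{proof}
Fix $a$ and $a'$, let $m=a'-a\geq\ell$, and choose $u\in\Bd_n$ uniformly at random. By Lemma~\ref{chains}, given $u[1,a]$ the number $\tau_{a'}(u)$ is uniformly distributed on $q^m$ points with spacing $q^{-m}$. At most $2\lambda^\ell q^m+1$ of these are within $\lambda^\ell$ of $\tau_a(u)$. So the condition fails for this pair with probability at most $2\lambda^\ell+q^{-\ell}$, and there are at most $n^2$ pairs.
\end{proof}

Consider a derivation tree of a word $w\in K\cap\Bd_{2n}$. Let $I(\nu)=[a+1,b]$ be the interval occupied by the yield of a node $\nu$. We call $\nu$ \emph{late} if $a\geq n$. A node that is not late is \emph{short} if $b-a<\ell$ and \emph{long} otherwise.

\begin{lemma}\label{samelabel}
Let $\nu$ and $\nu'$ be nodes with the same label in a derivation tree of $w\in K\cap\Bd_{2n}$.
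\begin{enumerate}
\item If both are short and their yields have equal length, then their yields are equal.
\item If both are long and $w[1,n]$ is separated, then $I(\nu)\cap I(\nu')\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the yields be $v=w[a+1,b]$ and $v'=w[a'+1,b']$. Copying the subtree of $\nu'$ to $\nu$ shows that
\[x=w[1,a]\,v'\,w[b+1,2n]\in K\subseteq\Comp.\]

For the first claim let $m=\abs{v}=\abs{v'}<\ell$ and $e_i=\tau_i(v')-\tau_i(v)$. By~\eqref{key},
\[e_i=\tau_{a+i}(x)-\tau_{a+i}(w)<1\quad\text{and}\quad\beta^{2n-b}e_m=\tau(x)-\tau(w)<1.\]
Since $b<n+\ell$, the second inequality and~\eqref{params} give $e_m<q^{-\ell}$. Exchanging the two nodes, we find that $\abs{e_i}<1$ for all $i$ and $\abs{e_m}<q^{-\ell}$. As $e_m\in q^{-m}\Z$, it is zero, and $v=v'$ by Lemma~\ref{rigid}.

For the second claim note that $x[a+1,a+\ell]=w[a'+1,a'+\ell]$. By~\eqref{key},
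\[\beta^\ell(\tau_a(w)-\tau_{a'}(w))=\tau_{a+\ell}(x)-\tau_{a'+\ell}(w)<1.\]
By symmetry $\abs{\tau_a(w)-\tau_{a'}(w)}<\lambda^\ell$. Since $w[1,n]$ is separated, $\abs{a-a'}<\ell$, and so the two intervals meet.
\end{proof}

An \emph{exit} of a node $\nu$ is a descendant $\mu$ such that, on the path from $\nu$ to $\mu$, the node $\mu$ is the first one whose stack is shorter than that of $\nu$. A node with empty stack has no exits. If the stack of $\nu$ is $f\omega$, then all its exits have stack $\omega$. Different exits of $\nu$ occupy disjoint intervals. So if $w[1,n]$ is separated, Lemma~\ref{samelabel} shows that \emph{every node has at most $\abs{V}$ long exits}. Define
\[S(\nu)=\bigl(I(\nu)\cap[1,n]\bigr)\setminus\bigcup\{I(\mu)\mid\mu\text{ is a long exit of }\nu\}.\]
The descent in the next proof is modeled on~\cite[Lemma~3]{Gil96}.

\begin{lemma}\label{balanced}
Let $r=2\abs{V}+3$. If $w\in K\cap\Bd_{2n}$ and $w[1,n]$ is separated, then every derivation tree of $w$ has a node $\nu$ for which $S(\nu)\subseteq[1,n]$ is $(r,1/r)$-balanced.
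\end{lemma}
\begin{proof}
Each $S(\nu)$ is an interval with at most $\abs{V}$ intervals removed, so we only need a node with $n/r\leq\abs{S(\nu)}\leq n/2$. At the root the set is $[1,n]$. Choose a node $\mu$ such that $\abs{S(\mu)}>n/2$ while $\abs{S(\nu)}\leq n/2$ for all proper descendants $\nu$, and consider the rule applied at $\mu$.

A rule $A\to s$ would give $\abs{S(\mu)}\leq1$. With a rule $Af\to B$ the child would be an exit with the same interval as $\mu$, giving $\abs{S(\mu)}<\ell$. Both cases are excluded by~\eqref{params}.

If the rule is $A\to BC$, with children $\mu_1$ and $\mu_2$, then the exits of the children are exits of $\mu$. Hence $S(\mu)\subseteq S(\mu_1)\cup S(\mu_2)$.

If the rule is $A\to Bf$, let $\mu_0$ be the child and let $\mu_1,\dots,\mu_t$, $t\leq\abs{V}$, be the long exits of $\mu_0$. For $j\geq1$ the node $\mu_j$ has the same stack as $\mu$, and its exits are exits of $\mu$. A position in $S(\mu)\setminus S(\mu_0)$ lies in some $I(\mu_j)$ with $j\geq1$, and therefore in $S(\mu_j)$. Hence $S(\mu)\subseteq S(\mu_0)\cup\dots\cup S(\mu_t)$.

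In both cases $S(\mu)$ is covered by the sets of at most $\abs{V}+1$ proper descendants. One of these sets has more than $n/(2\abs{V}+2)$ elements.
\end{proof}

\begin{proposition}\label{indexed}
If $K\subseteq\Comp$ is indexed, then there is $\gamma>0$ such that $\abs{K\cap\Bd_n}\leq q^ne^{-\gamma\sqrt n}$ for all large $n$.
\end{proposition}
\begin{proof}
We may assume that $K$ is closed under taking prefixes. Then $\abs{K\cap\Bd_{2n+1}}\leq q\abs{K\cap\Bd_{2n}}$ by Lemma~\ref{chains}, so it suffices to treat even lengths.

Let $n$ and $\ell$ satisfy~\eqref{params}, and let $Q$ be the set of separated words $u\in\Bd_n$ that are prefixes of elements of $K\cap\Bd_{2n}$. For each $u\in Q$ choose such an extension, a derivation tree for it, and a node $\nu$ as in Lemma~\ref{balanced}. The \emph{type} of $u$ consists of the following data:
\begin{enumerate}
\item the nonterminal of $\nu$, the first index of its stack (or the fact that the stack is empty), and the interval $I(\nu)\cap[1,n]$;
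\item for each long exit $\mu$ of $\nu$, from left to right, its nonterminal and the interval $I(\mu)\cap[1,n]$;
\item the set of pairs $(B,v)$ such that some short exit of $\nu$ has nonterminal $B$ and yield $v$;
\item the set of nonterminals of the late exits of $\nu$.
\end{enumerate}
The second item has at most $\abs{V}$ entries. By Lemma~\ref{samelabel}, the third contains at most one pair for each nonterminal and each length less than $\ell$, so it has at most $(1+\abs{D}^\ell)^{\abs{V}\ell}$ possible values. Hence there are at most $n^\kappa e^{\kappa\ell^2}$ types, with $\kappa$ independent of $n$ and $\ell$. The type determines the set $S=S(\nu)$.

We claim that the words of one type form an $S$-mixable set. Let $u$ and $u'$ have the same type, with trees $\mathcal{T},\mathcal{T}'$ and nodes $\nu,\nu'$. We build a new subtree to replace that of $\nu'$ in $\mathcal{T}'$. If the two stacks are empty, we use the subtree of $\nu$ as it is. Otherwise the labels of $\nu$ and $\nu'$ are $Af\omega$ and $Af\omega'$. Take the subtree of $\nu$ and delete everything below the exits of $\nu$. All remaining nodes other than the exits have stacks ending in $f\omega$, so the rules applied at them stay valid when the final $\omega$ of every stack is replaced by $\omega'$. After this replacement the exits have stack $\omega'$, like the exits of $\nu'$. We complete them with subtrees copied from $\mathcal{T}'$:
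\begin{itemize}
\item a long exit receives the subtree of the corresponding long exit of $\nu'$;
\item a short exit receives the subtree of a short exit of $\nu'$ with the same nonterminal and the same yield;
\item a late exit receives the subtree of any late exit of $\nu'$ with the same nonterminal.
\end{itemize}
These exist because the types agree. The result is a derivation tree of some word $x\in K$.

Read $x$ from the left until position $n$. The intervals $I(\nu)$ and $I(\nu')$ begin at the same position, and before it $x$ agrees with $u'$. Inside the new subtree, the leaves kept from $\mathcal{T}$ and the short exits reproduce the letters of $u$, while the long exits produce those of $u'$. Each of these pieces starts at the same position as in $\mathcal{T}$, because corresponding long exits either occupy the same interval or both reach position $n$. Late exits contribute only after position $n$. Finally, if $I(\nu)$ ends before $n$, then $I(\nu)=I(\nu')$, and the remaining letters up to position $n$ are those of $u'$. Thus $x[1,n]=u\glue_Su'$. This word is in $\Comp$, which proves the claim.

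By Lemma~\ref{mixable} there is $\gamma_0>0$, independent of $\ell$, such that for large $n$ each type contains at most $q^ne^{-\gamma_0n}$ words. Every word of $\Bd_n$ has $q^n$ extensions in $\Bd_{2n}$, so together with Lemma~\ref{separated} we obtain
\[\abs{K\cap\Bd_{2n}}\leq q^{2n}\left(n^\kappa e^{\kappa\ell^2-\gamma_0n}+n^2(2\lambda^\ell+q^{-\ell})\right).\]
Choose $\ell=\lfloor\sqrt{\gamma_0n/(2\kappa)}\rfloor$. For large $n$ this satisfies~\eqref{params}, and the expression in parentheses is at most $e^{-\gamma\sqrt{2n}}$ for a suitable $\gamma>0$.
\end{proof}

\begin{theorem}\label{main}
Let $p>q>1$ be coprime and let $X$ be the trace subshift of width $k$ of $\Mul_{p/q,N}$, where $N^k\geq p+q-1$. If $K\subseteq L(X)$ is indexed or multiple context-free, then there is $\gamma>0$ such that
\[\abs{\{m\in\digs_{q^n}\mid\tr(m)[0,n]\in K\}}\leq q^ne^{-\gamma\sqrt n}\]
for all large $n$. Consequently $L(X)$, and in particular $L(\trsh_{p/q})$, is neither indexed nor multiple context-free.
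\end{theorem}
\begin{proof}
The language $\Phi(K\setminus\{\epsilon\})\subseteq\Comp$ belongs to the same class as $K$. By Lemma~\ref{chains} and Proposition~\ref{lift}, the map $m\mapsto\Phi(\tr(m)[0,n])$ is a bijection from $\digs_{q^n}$ to $\Bd_n$. The bound therefore follows from Propositions~\ref{mcf} and~\ref{indexed}. For $K=L(X)$ its left side would be $q^n$. The theorem applies to $\trsh_{p/q}$ because $pq\geq p+q-1$.
\end{proof}

\begin{remark}\label{narrow}
Some condition on the width is needed. For $z\in[0,1)$, the integers $s$ with $(qz+s)/p\in[0,1)$ are $p$ consecutive numbers. If $M\leq p$ they cover all residues modulo $M$, so every nonempty word has a lift in $\Comp$, built from right to left. In that case $X=\digs_M^\Z$.
\end{remark}

The regular multiplication automata were classified in~\cite[Section~5.3]{Kop22}. We can now add that all the others are far from regular.

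\begin{corollary}
For a multiplication automaton $F=\Mul_{\alpha,N}$ the following are equivalent.
\begin{enumerate}
\item One of $\alpha$ and $1/\alpha$ is an integer.
\item $F$ is regular.
\item Every subshift factor of $F$ has an indexed or multiple context-free language.
\end{enumerate}
\end{corollary}
\begin{proof}
The identity satisfies all three conditions. Passing to the inverse mirrors all subshift factors, so we may assume that $\alpha=p/q>1$. If $q=1$, every letter of $D=\digs_p$ is full. Then $\Comp=D^*$, and by Proposition~\ref{lift} all trace subshifts are of finite type. So the first condition implies the second, which clearly implies the third. If $q>1$, a sufficiently wide trace subshift violates the third condition by Theorem~\ref{main}.
\end{proof}

For context-free grammars no counting is needed, because a single infinite chain is already an obstruction.

\begin{lemma}\label{onechain}
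Let $z_0,z_1,\ldots\in[0,1)$ be not all zero, with $z_0=0$ and $d[i]=pz_{i-1}-qz_i\in\Z$ for $i\geq1$. Then no context-free language $K\subseteq\Comp$ contains $d[1,n]$ for every $n\in\Npos$.
\end{lemma}
\begin{proof}
If $z_j\neq0$, then $z_j\in q^{-j}\Z\setminus\Z$ has negative valuation at some prime divisor of $q$. Since $z_{i}=(pz_{i-1}-d[i])/q$, this valuation decreases strictly from then on. So the terms $z_i$ with $i\geq j$ are pairwise distinct.

Suppose that $K$ exists. Take a grammar in Greibach normal form for $K\setminus\{\epsilon\}$ in which every nonterminal derives some word. By K\"onig's lemma there is an infinite leftmost derivation whose $i$th sentential form is $d[1,i]\alpha_i$, with $\alpha_i$ a nonempty word of nonterminals. Infinitely many $i$ satisfy $\abs{\alpha_n}\geq\abs{\alpha_i}$ for all $n\geq i$. For such an $i$ all later steps take place below the first nonterminal of $\alpha_i$. Hence, for every $n>i$, this nonterminal derives a word with prefix $d[i+1,n]$.

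Choose two distinct such indices $i,i'\geq j$ with the same first nonterminal, named so that $z_{i'}>z_i$. Then $d[1,i']\,d[i+1,n]$ is a prefix of a word of $K$ for every $n>i$. But
\[\tau(d[1,i']\,d[i+1,n])=z_n+\beta^{n-i}(z_{i'}-z_i)\]
exceeds $1$ for large $n$, contradicting Lemma~\ref{ineq}.
\end{proof}

\begin{theorem}\label{notCF}
Let $p>q>1$ be coprime. The language of $\trsh_{p/q}\cap\digs_p^\Z$ is not context-free. If $M\geq p+q-1$, the same holds for every subshift of $X$ that contains $\tr(m)$ for some $m\in\Npos$.
\end{theorem}
\begin{proof}
In both cases it suffices to find a chain as in Lemma~\ref{onechain} whose companion words lie in the image of the language under $\Phi$. For the second statement take $z_i=\fractional(\beta^im)$.

For the first, put $\eta_i=\beta^i$ for $i\leq0$, and for $i>0$ define $\eta_i\in[0,p)$ by $\eta_i\equiv\beta\eta_{i-1}\pmod p$. Let $c[i]=\lfloor\eta_i\rfloor\in\digs_p$ and $z_i=\fractional(\eta_i)$. Since $p\eta_{i-1}-q\eta_i\in pq\Z$, the number $pz_{i-1}-qz_i$ is an integer congruent to $qc[i]-pc[i-1]$ modulo $pq$. Thus $c\in\trsh_{p/q}\cap\digs_p^\Z$ by Proposition~\ref{lift}. Moreover $z_0=0$ and $z_1=\fractional(\beta)\neq0$.
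\end{proof}

The first statement strengthens~\cite[Theorem~3.18]{Kop21}. It is close to known facts about $\beta$-shifts: the numbers $\eta_i/p$ form an orbit of the $\beta$-transformation, whose role in Mahler's problem was studied by Flatto~\cite{Fla92}, and Johnson~\cite{Joh99} showed that a $\beta$-shift with a context-free language is sofic.

\section{Realization of Complexity Functions by Transitive Sofic Subshifts}

By~\cite[Theorem~3.15]{Kop21}, for coprime $p>q>1$ and $n\in\Npos$,
\begin{equation}\label{complexity}
P_{\trsh_{p/q}}(n)=qp^n+pq(q-1)\frac{p^{n-1}-q^{n-1}}{p-q}.
\end{equation}
That paper realizes this function by a non-transitive sofic shift, reports a transitive example by Boyle for $p/q=3/2$, and asks for which $p/q$ a transitive example exists. Boyle's graph is a $4$-cycle with two loops at each vertex. We generalize this graph and label it differently.

\begin{theorem}\label{realize}
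For all coprime $p>q>1$, some transitive sofic shift has the same complexity function as $\trsh_{p/q}$.
\end{theorem}
\begin{proof}
Take an Eulerian circuit in the complete directed graph with loops on $\digs_q$. Sending each edge to the next one gives a permutation $\pi$ of $\digs_q^2$ with a single cycle, such that the first coordinate of $\pi(a,h)$ is $h$. We form a graph with vertex set $\digs_q^2$. For every $b\in\digs_p$, the vertex $(a,h)$ has an outgoing edge with label $(a,b)$, which leads to
\[(a,h)\ \text{ if }b<q,\qquad\pi(a,h)\ \text{ if }b=q,\qquad(0,0)\ \text{ if }b>q.\]
The graph is strongly connected, so it presents a transitive sofic shift $Z$.

Fix $b_1\cdots b_n\in\digs_p^n$ with $n\geq1$. From each vertex $(a,h)$ there is exactly one path whose label has these second coordinates, and this label determines $a$. Suppose that for some $j<n$ we have $b_1,\dots,b_{j-1}<q$ and $b_j=q$. Then the label also shows $h$, at position $j+1$, and we get $q^2$ different labels. In all other cases the label does not depend on $h$, and we get $q$ different labels. Therefore
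\[P_Z(n)=qp^n+(q^2-q)\sum_{j=1}^{n-1}q^{j-1}p^{n-j},\]
which equals~\eqref{complexity}.
\end{proof}

\section{Conclusions}

As a dynamical system, $\trsh_{p/q}$ only narrowly fails to be synchronizing: it is half-synchronizing, and all of its subshift factors are coded. Its language is much further from regular. It is context-sensitive, but neither indexed nor multiple context-free. Indexed grammars form the level after the context-free ones in the hierarchy of higher-order grammars, which suggests the next question.

\begin{problem}
Is $L(\trsh_{p/q})$ generated by a higher-order grammar of any order?
\end{problem}

Our counting argument uses the traces of most integers, and it needs lifts to be unique. For the first reason it does not apply to the subshift connected with Mahler's problem. For the second it leaves a gap between Theorem~\ref{main} and Remark~\ref{narrow}, which does not arise when $N\geq pq$.

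\begin{problem}
Is the language of $\trsh_{p/q}\cap\digs_p^\Z$ indexed or multiple context-free? Does Theorem~\ref{main} remain true when $p<N^k<p+q-1$?
\end{problem}

\end{document}
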